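\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}
\newcommand{\pt}{p_{\rm T}}
\newcommand{\st}{S_{\rm T}}
\newcommand{\so}{S_{0}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Counting multi-parton interactions in pp collisions\\ beyond the sphero(i)city approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The best accuracy with which an observable can select the number $n$ of multi-parton interactions in a pp collision is derived, together with a classifier that attains it. The study is analytic. It treats events as superpositions of $n$ independent scatterings whose fragmentation is general and may drift with $n$. The classifier is a weighted multiplicity, with weights given in closed form and a resolution proportional to $\sqrt n$. No function of the final state, trained regressions included, improves on this resolution by more than a relative $O(1/n)$. For sphericity, spherocity and flattenicity the resolution is at best proportional to $n$. As an application, event classes are studied for $n$-independent fragmentation. There the weights follow from minimum bias data alone, and the selection bias on particle ratios is reduced from order $1/\av n$ to order $1/\av n^{2}$.
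\end{abstract}

\pacs{13.85.Hd,13.85.Ni,13.87.Fh}

\maketitle

An inelastic pp collision at the LHC usually contains several partonic scatterings~\cite{Sjostrand}. The number of these multi-parton interactions (MPI) controls the size of the flow-like effects generated by color reconnection (CR)~\cite{CR}, but it is not observable. It has to be inferred from the final state, and the quantity used for that purpose also responds to the hardness of each scattering. A useful event classifier must therefore follow the number of MPI closely without distorting the spectra under study.

Cuautle {\it et al.}~\cite{Cuautle} showed with Pythia that transverse sphericity and spherocity separate events with few and with many MPI. Later proposals include the transverse activity $R_{\rm T}$~\cite{RT}, unweighted spherocity~\cite{ALICE}, machine-learning regression~\cite{ML} and flattenicity~\cite{Flat}; see Ref.~\cite{Review} for a review. Simulations indicate that multiplicities reach more MPI than sphero(i)city but favor hard collisions, and that flattenicity is the best compromise so far~\cite{Sas,Munoz,Munoz2}. Such comparisons rank a list of candidates, and leave open how much better another observable could do. In this letter that question is answered for superposition models. A classifier is constructed whose resolution is better than that of these event shapes by a factor growing without bound with the number of MPI, and it is proved to be asymptotically optimal among all observables.

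Let the acceptance be divided into $d$ cells in pseudorapidity, azimuth, $\pt$ and species, as finely as desired. An event is the vector $N$ of counts in the cells, and a classifier is any real function $T(N)$. For the event shapes, let $Y_l$ be the $\pt$ sum, or the particle count, in sector $l=1,\dots,M$. With $Y_+=\sum_lY_l$ and $y=Y/Y_+$, sphericity, spherocity and flattenicity are
\begin{align}
\st&=1-|Z|/Y_+,\qquad Z=\sum_lY_l\,e^{2i\phi_l},\nonumber\\
\so&=\frac{\pi^2}{4}\min_\theta\Big(\sum_ly_l\,|\sin(\phi_l-\theta)|\Big)^2,\label{shapes}\\
\rho&=\Big(\sum_l(y_l-1/M)^2\Big)^{1/2}.\nonumber
\end{align}
For $\st$ and $\so$ the sectors are azimuthal, with $\phi_l=2\pi l/M$ and $M\ge5$, and particle production is taken to be azimuthally symmetric. For $\rho$ they form a grid in pseudorapidity and azimuth. Events with $Y_+=0$ are assigned any fixed value.

Denote by $\av{\cdot}_n$ the average over events with $n\ge2$ MPI, by $\sigma_T$ the standard deviation of $T$ in those events, and set $\Delta T=\av T_n-\av T_{n-1}$. The resolution and the resolving power of $T$ are defined as
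\begin{equation}
\delta n[T]=\frac{\sigma_T}{|\Delta T|},\qquad \R[T]=\frac{n}{\delta n[T]^2}.
\end{equation}
Let $D=\Delta N\neq0$ be the yields added by one more interaction, and let $nC$ be the covariance matrix of $N$ at fixed $n$, assumed invertible. The proposed classifier is
\begin{equation}
W=c\cdot N,\qquad c=\frac{C^{-1}D}{I},\qquad I=D\cdot C^{-1}D,
\label{W}
\end{equation}
with the weights evaluated at the value of $n$ to be selected. These are generalized least-squares weights~\cite{BLUE}, and fitted linear weights have been used for centrality in heavy ion collisions~\cite{EPD}. Their optimality among linear estimators is classical. The issue here is how $W$ compares with nonlinear observables.

The superposition model is $N=X_1+\dots+X_n$, where at fixed $n$ the contributions $X_i$ of the scatterings are independent and have a common distribution $Q_n$. A scattering may produce soft particles and jets with any internal correlations. It is assumed that $Q_n$ is supported on a fixed set $\X$ of configurations with at most $m$ particles, and is bounded below on $\X$ by a positive constant independent of $n$. The set $\X$ contains all one-particle configurations and is closed under the loss of a particle, as it is for a detector of imperfect efficiency. In particular $0\in\X$, and $C$ is bounded above and away from zero.

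The dependence of $Q_n$ on $n$ allows for flow-like changes of the spectra. Write $Q=Q_n$, let $\|\cdot\|$ be the root mean square under $Q$, and define the zero-mean functions
\begin{equation}
f(x)=\frac{{\bf 1}(x=0)}{Q(0)}-1,\qquad h(x)=\frac{Q_{n-1}(x)}{Q(x)}-1,
\end{equation}
with $F=\|f\|$ and $H=n\|h\|$. It is assumed that $H$ stays bounded, as happens when $Q_n$ has a bounded derivative in $\ln n$, and that $I$ stays away from zero. Finally, choose any positive probability distribution $\lambda_a$ on the cells and write
\begin{equation}
Q(x)=j(x)\,Q^\circ(x),\qquad Q^\circ(x)=\prod_a\frac{\lambda_a^{x_a}}{x_a!}.
\end{equation}
Thus $j$ is the exclusive density of one scattering. With $j_-$ and $j_+$ its smallest and largest values on $\X$, set $\gamma=j_-^2/(4mj_+)$.

The main results are the following.

i) In any model, $\R[W]=I$. Every additive classifier $u\cdot N$ not proportional to $W$, such as a central or forward multiplicity, has $\R<I$.

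ii) In the superposition model, every classifier satisfies, for every $n\ge2$,
\begin{equation}
\R[T]\le I+B_n,
\label{bound}
\end{equation}
where $B_n=O(1/n)$ is given by
\begin{equation}
\sqrt{B_n}=\sqrt{\frac{(F+H)^2-I}{1+(n-1)\gamma}}+\frac{H(2F+H)}{\sqrt{2n}}\,e^{H^2/2n}.
\label{Bn}
\end{equation}
The number of cells does not enter Eq.~(\ref{Bn}). The bound therefore survives arbitrary refinement of the cells if the exclusive densities are bounded above and below.

iii) In the same model, at fixed segmentation, $\R=O(1/n)$ for $\st$ and $\so$, with or without $\pt$ weights. This also holds for $\rho$ if the mean profile $\av Y_n/\av{Y_+}_n$ does not depend on $n$. Hence, for large $n$,
\begin{equation}
\delta n[W]=\sqrt{n/I},\qquad \delta n[\st,\so,\rho]\ge{\rm const}\times n .
\label{gap}
\end{equation}

To obtain i), note that Eq.~(\ref{W}) gives
\begin{equation}
\Delta W=1,\qquad\sigma_W^2=\frac nI,\qquad\Cov_n(N,W)=\frac nI\,D.
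\label{moments}
\end{equation}
An additive $T$ therefore obeys $\Delta T=(I/n)\Cov_n(T,W)$. Equivalently $\R[T]=Ir^2$, where $r$ is the correlation coefficient of $T$ and $W$ at fixed $n$, and $|r|=1$ only if $u\propto c$.

The proof of ii) adapts a method used by Dembo, Kagan and Shepp~\cite{DKS} and by Johnson~\cite{Johnson}, who bounded the Fisher information of a sum with respect to a shift. Here the parameter is the number of terms in the sum, the terms are particle configurations, and their distribution changes with that number.

Split $T=L+U$, where $L$ is the least-squares affine approximation to $T$ in terms of $N$ at fixed $n$. Then $U$ has zero mean and is uncorrelated with $N$, and
\begin{equation}
\Delta L=\frac In\Cov_n(T,W),\qquad\sigma_U^2\le(1-r^2)\,\sigma_T^2 .
\label{split}
\end{equation}
It remains to show that the nonlinear part $U$ carries little information on $n$. Its Hoeffding decomposition~\cite{Hoeffding} is
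\begin{align}
U&=\sum_ig_1(X_i)+\sum_{i<i'}g_2(X_i,X_{i'})+\dots,\nonumber\\
\sigma_U^2&=\sum_{k=1}^n\binom nk\|g_k\|^2,
\label{anova}
\end{align}
where each $g_k$ is symmetric and averages to zero in each argument. Since $0=\Cov_n(U,N)=n\av{g_1(X)X}$, the function $g_1$ is orthogonal to all affine functions.

The detector does not record which scattering produced a particle. The average of $U$ at fixed $X_1=x$ and $X_2=x'$, which is $g_1(x)+g_1(x')+g_2(x,x')$, thus depends only on $x+x'$. This forces
\begin{equation}
\|g_2\|^2\ge2\gamma\,\|g_1\|^2 .
\label{key}
\end{equation}
To see it, take a configuration in $\X$ made of $k\ge2$ single particles $e_1,\dots,e_k$, and put $x^i=e_1+\dots+e_i$. Let $\bar g$ be the affine function that agrees with $g_1$ on the empty and one-particle configurations. The pairs $(x^i,0)$ and $(x^{i-1},e_i)$ have the same sum. Adding the resulting equalities gives
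\begin{equation*}
(g_1-\bar g)(x^k)=\sum_{i=2}^k\big[g_2(x^{i-1},e_i)-g_2(x^i,0)\big].
\end{equation*}
By induction $\sum_{i=2}^k[(i-1)!+i!]\le2\,k!$, so the Cauchy--Schwarz inequality yields
\begin{equation*}
\frac{(g_1-\bar g)^2(x^k)}{k!}\le2\sum_{i=2}^k\Big[\frac{g_2^2(x^{i-1},e_i)}{(i-1)!}+\frac{g_2^2(x^i,0)}{i!}\Big].
\end{equation*}
Average over particles drawn independently from $\lambda$, counting configurations outside $\X$ as zero. The left side becomes the $k$-particle part of $\sum Q^\circ(g_1-\bar g)^2$. The terms in the bracket become disjoint parts of $\sum Q^\circ Q^\circ g_2^2\le\|g_2\|^2/j_-^2$. Summing over $k\le m$ and using the orthogonality of $g_1$ and $\bar g$,
\begin{equation*}
\|g_1\|^2\le\|g_1-\bar g\|^2\le\frac{2mj_+}{j_-^2}\,\|g_2\|^2,
\end{equation*}
which is Eq.~(\ref{key}). Together with Eq.~(\ref{anova}) it implies
\begin{equation}
\sigma_U^2\ge n\,[1+(n-1)\gamma]\,\|g_1\|^2 .
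\label{g1}
\end{equation}

An event with $n-1$ interactions is obtained by emptying one scattering and reweighting the others:
\begin{equation*}
-\Delta U=\av U_{n-1}=\Big\langle U\,[1+f(X_1)]\prod_{i=2}^n[1+h(X_i)]\Big\rangle_n .
\end{equation*}
On inserting Eq.~(\ref{anova}), the contribution of order $k$ is
\begin{equation*}
\tau_k=\binom{n-1}{k-1}\av{g_k\,f\,h\cdots h}+\binom{n-1}{k}\av{g_k\,h\cdots h},
\end{equation*}
with one factor $f$ or $h$ for each argument of $g_k$.

For $k=1$ this is $\av{g_1\varphi}$, with $\varphi=f+(n-1)h$. One has $\|\varphi\|\le F+H$ and $\av{\varphi X}=-D$, so the affine part of $\varphi$ has squared norm $I$. That part is orthogonal to $g_1$, and so $\tau_1^2\le[(F+H)^2-I]\,\|g_1\|^2$.

For $k\ge2$,
\begin{equation*}
|\tau_k|\le\binom nk\|g_k\|\,n^{-k}H^{k-1}(kF+H).
\end{equation*}
Apply the Cauchy--Schwarz inequality to the sum over $k$, using $\binom nk\le n^k/k!$ and $(kF+H)^2\le k(k-1)(2F+H)^2/2$. This gives
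\begin{equation*}
\Big(\sum_{k\ge2}|\tau_k|\Big)^2\le\sigma_U^2\,\frac{H^2(2F+H)^2}{2n^2}\,e^{H^2/n}.
\end{equation*}
With Eq.~(\ref{g1}), the two estimates combine to $n(\Delta U)^2\le B_n\sigma_U^2$. Equation~(\ref{split}) then leads to
\begin{equation}
\Big|\frac{\sqrt n\,\Delta T}{\sigma_T}-r\sqrt I\Big|\le\sqrt{(1-r^2)B_n}.
\label{master}
\end{equation}
Maximizing over $r$ proves ii). Equation~(\ref{master}) also shows that, at large $n$, a classifier resolves the number of MPI only to the extent that it is correlated with $W$.

For iii) it is therefore enough to prove that $r=O(n^{-1/2})$. The mean profile $y_0=\av Y_n/\av{Y_+}_n$ is independent of $n$; for azimuthal sectors it is uniform by symmetry. Each variable in Eq.~(\ref{shapes}) is a Lipschitz function $\psi(y)$, which we extend to a Lipschitz function outside the physical region. Being convex, concave, or the square of a concave function, it has a one-sided directional derivative $\Psi$ at $y_0$.

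In no case does $\Psi$ vanish identically. This is immediate for $\st$ and $\rho$. For $\so$, the sum over sectors is concave in $\theta$ between its kinks, so at $y_0$ it is minimized at $\theta=0$. A change of $y_l$ along $\cos2\phi_l$ lowers that sum at first order, because $\cos2\phi_l$ has zero mean and is a decreasing function of $|\sin\phi_l|$.

Now let $V=Y-Y_+y_0$, so that $T=\psi(y_0+V/Y_+)$. The vector $V$ is linear in $N$ and has $\Delta V=0$. By Eq.~(\ref{moments}) it is uncorrelated with $W$. Replacing the denominator $Y_+$ by its mean changes $T$ by $O(1/n)$ in root mean square. Indeed, $V$ and $Y_+-\av{Y_+}_n$ have fourth moments $O(n^2)$, and $Y_+<\av{Y_+}_n/2$ has exponentially small probability.

Next we use Theorem~1 of Ref.~\cite{Bonis}. For independent, identically distributed vectors with zero mean and unit covariance, it bounds the quadratic Wasserstein distance between their sum divided by $\sqrt n$ and the standard Gaussian by $K/\sqrt n$, where $K$ depends only on the dimension and the fourth moments. Thus $N$ can be coupled to a Gaussian vector $G$ of equal mean and covariance, with $\av{|N-G|^2}=O(1)$. Put
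\begin{equation*}
T_G=\psi\big(y_0+V(G)/\av{Y_+}_n\big),\qquad W_G=c\cdot G .
\end{equation*}
These are independent, because uncorrelated jointly Gaussian variables are independent. In root mean square $T-T_G=O(1/n)$ and $W-W_G=O(1)$, while $\sigma_{T_G}=O(n^{-1/2})$. Therefore
\begin{align*}
\Cov_n(T,W)&=\Cov(T-T_G,W)+\Cov(T_G,W-W_G)\\
&=O(n^{-1/2}).
\end{align*}
By dominated convergence, $\sqrt n\,[T_G-\psi(y_0)]$ approaches $\Psi(\sqrt n\,V(G)/\av{Y_+}_n)$ in mean square. The argument of $\Psi$ is Gaussian, with covariance bounded above and away from zero on the zero-sum vectors, and $\Psi$ is continuous and not constant. It follows that $\sigma_T\ge{\rm const}/\sqrt n$. Since $\sigma_W=\sqrt{n/I}$ and $I\le(F+H)^2$, this gives $r=O(n^{-1/2})$ and completes the proof of iii).

In the following, $Q$ is taken to be independent of $n$. This is the baseline without CR, in which any dependence of a particle ratio on the event class is a selection effect. Then $D=\av X$, the weights are the same for all $n$, and $\av W_n=n$. For any distribution of $n$, the minimum bias moments are $\av N=\av nD$ and $\av{NN^{\sf T}}=\av nC+\av{n^2}DD^{\sf T}$. The latter matrix maps $C^{-1}D$ to a multiple of $D$, and hence
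\begin{equation}
c\ \propto\ \av{NN^{\sf T}}^{-1}\av N .
\label{data}
\end{equation}
Percentile classes of $W$ can thus be built from measured yields and pair correlations, with no generator. When the spectra do depend on $n$, Eq.~(\ref{data}) would absorb that dependence, and Eq.~(\ref{W}) has to be used with $D$ and $C$ taken from a model.

Sphericity remains useful as a correction to $W$, which is computed with a quadratic trial function as in Ref.~\cite{Johnson}. Let $z(X)$ be the contribution of one scattering to $Z$, in units where $\av{|z|^2}=1$. By symmetry $\av z=\av{z^2}=0$. Write the linear regression $|z|^2=\beta_0+\beta\cdot X+\zeta(X)$, and set
\begin{align*}
U_2&=Y_+^2(1-\st)^2-\beta\cdot N\\
&=n\beta_0+\sum_i\zeta(X_i)+2\sum_{i<i'}{\rm Re}\,z(X_i)\bar z(X_{i'}).
\end{align*}
This variable is uncorrelated with $N$, and has $\Delta U_2=\beta_0$ and variance $n(n-1+\|\zeta\|^2)$. Consequently
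\begin{equation}
\R\Big[W+\frac{\beta_0\,U_2}{I(n-1+\|\zeta\|^2)}\Big]=I+\frac{\beta_0^2}{n-1+\|\zeta\|^2}.
\label{second}
\end{equation}
Suppose, for instance, that each scattering sends $k=0$, 1 or 2 identical particles into one random sector. Then $\zeta$ is the quadratic orthogonal polynomial in $k$, whose zeros lie inside $(0,2)$, so $\beta_0=-\zeta(0)\ne0$. The order $1/n$ in Eq.~(\ref{bound}) therefore cannot be improved.

To study event classes, let $n$ follow a negative binomial distribution $P_n$ with fixed shape parameter $\kappa$ and mean $\nu\to\infty$. Then $n/\nu$ converges to a gamma variable $\xi$ of unit mean. The error of $W$ is exactly $\av{(W-n)^2}=\nu/I$, while every regression $T(N)$, however it is trained, obeys
\begin{equation}
\av{(T-n)^2}\ge\nu/I-O(1).
\label{mse}
\end{equation}
The proof is a discrete form of the van Trees argument~\cite{VanTrees}. Let $b_n=\av T_n-n$ and $\theta_n=(n-1)P_{n-1}/P_n$, with $\theta_0=0$. Multiply $1=\Delta T-b_n+b_{n-1}$ by $\theta_nP_n$ and sum over $n$:
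\begin{equation*}
\nu=\sum_nP_n\big[\theta_n\Delta T+(n-\theta_n)b_n\big].
\end{equation*}
Equation~(\ref{bound}) and the Cauchy--Schwarz inequality give
\begin{equation*}
\nu^2\le\av{(T-n)^2}\sum_nP_n\Big[\theta_n^2\,\frac{I+B_n}{n}+(n-\theta_n)^2\Big],
\end{equation*}
where the first term in the bracket is absent for $n\le1$. For $n\ge2$ one has
\begin{equation*}
|\theta_n-n|=\frac{n\kappa\,|(n-1)/\nu-1|}{n+\kappa-1}\le2\kappa\Big(1+\frac n\nu\Big).
\end{equation*}
The last sum is thus $I\nu+O(1)$, which proves Eq.~(\ref{mse}).

Since $(W-n)/\nu\to0$ in mean square, the top fraction $q$ of events in $W$ coincides in the limit with the top fraction $q$ in $n$. Sphericity behaves differently. By the central limit theorem $Z/\sqrt n$ becomes a circular Gaussian, so $\chi=n(1-\st)^2$ becomes an exponential variable independent of $\xi$. An isotropic class then accepts events with probability $1-e^{-\omega\xi}$, where $\omega$ is set by the cut. For $\kappa=1$ one finds $q=\omega/(1+\omega)$ and a class mean of $\xi$ equal to $[1-(1+\omega)^{-2}]/q$. Hence
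\begin{equation}
\frac{\av n_{\rm class}}{\nu}\to
\begin{cases}
2-q&\text{for }\st,\\
1+\ln(1/q)&\text{for }W.
\end{cases}
\label{reach}
\end{equation}
For the top 0.1\% these values are 2.0 and 7.9, and tightening the sphericity cut brings no further gain. The threshold of the true top 0.1\% class, $\nu\ln10^3$, is 3.5 times the mean reached with $\st$. The published Pythia values, 22.5 and about 7~\cite{Munoz}, have a similar ratio, although they are not in the asymptotic regime.

Consider next the bias on a particle ratio. Let $A_1=a_1\cdot N$ and $A_2=a_2\cdot N$ be two yields, for example protons and pions in a $\pt$ bin, normalized so that $a_1\cdot D=a_2\cdot D=1$. Their inclusive ratio is one, and $\epsilon(X)=(a_1-a_2)\cdot X$ has zero mean. Take an additive classifier $T=u\cdot N$ with $u\cdot D=1$. Accept events with probability $s(T/\nu)$, where $s$ is a fixed smooth rising step with bounded derivatives.

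By symmetry among the scatterings, $\av{s\,(A_1-A_2)}_n=n\av{s\,\epsilon(X_1)}_n$. Expand $s$ in $(u\cdot X_1-1)/\nu$, holding the other scatterings fixed. The term of order zero vanishes. The first-order term is $(n/\nu)\av{s'}\,(a_1-a_2)\cdot Cu$, and the remainder is at most $n\sup|s''|\,\av{|\epsilon|(u\cdot X-1)^2}/2\nu^2$. Averaging over $n$ and dividing by $\av{sA_2}=\nu[\av{\xi s(\xi)}+o(1)]$ gives
\begin{align}
\frac{\av{sA_1}}{\av{sA_2}}-1={}&\frac{(a_1-a_2)\cdot Cu}{\nu}\Big[\frac{\av{\xi s'(\xi)}}{\av{\xi s(\xi)}}+o(1)\Big]\nonumber\\
&+O(\nu^{-2}).
\label{bias}
\end{align}
The leading term vanishes for all pairs of yields if and only if $Cu\propto D$, that is, $T=W$. The additive classifier with the best resolution is thus also the only one whose bias on all ratios is $O(\nu^{-2})$. This holds even though the measured particles enter the classifier.

Sphericity has no such cancellation in general. At fixed $n$, accept events with a smooth probability $s(\chi)$ that vanishes at large $\chi=n|Z|^2/Y_+^2$, and take yields integrated over azimuth, so that $\av{\epsilon z}=\av{\epsilon z^2}=0$. Expand $s$ in the contributions $z$ and $t$ of one scattering to $Z$ and $Y_+$. Outside an exponentially rare set, each derivative in $Z$ costs $n^{-1/2}$ and each derivative in $Y_+$ costs $n^{-1}$. Up to $O(n^{-3/2})$ only two derivatives contribute, $\partial_{Y_+}s=-2\chi s'/Y_+$ and $\partial_Z\partial_{\bar Z}s=n(\chi s')'/Y_+^2$. Integrating the second by parts against the exponential distribution of $\chi$, whose mean is $\av{|z|^2}/\av t^2$, gives
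\begin{equation}
\av{s\,(A_1-A_2)}_n\to\av{\chi s'(\chi)}\Big[\frac{\av{\epsilon|z|^2}}{\av{|z|^2}}-2\frac{\av{\epsilon t}}{\av t}\Big].
\label{stbias}
\end{equation}
The relative bias is of order $1/n$ unless the bracket happens to vanish. An isotropic selection has $s'\le0$, so it depletes the yields that are most strongly correlated with $|z|^2$. This is consistent with the loss of high-$\pt$ particles seen in Refs.~\cite{Cuautle,Munoz}.

\begin{table}[t]
\caption{\label{tab}Resolving power, resolution at $n=20$, and bias coefficient $(a_1-a_2)\cdot Cu$ of the high-to-low $\pt$ ratio, for the two-component example in the text. The parameters are illustrative and are not fitted to data.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Classifier & $\R$ & $\delta n$ & Bias coefficient\\
\colrule
$N_{\rm low}+5N_{\rm high}$ ($\pt$ sum) & 0.33 & 7.7 & 4.25\\
$N_{\rm low}+N_{\rm high}$ & 0.82 & 4.9 & 2.25\\
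$N_{\rm low}$ & 1.23 & 4.0 & 1.44\\
$W\simeq0.30N_{\rm low}-0.39N_{\rm high}$ & 1.89 & 3.3 & 0\\
\end{tabular}
\end{ruledtabular}
\end{table}

A two-component example shows how $W$ separates soft from hard production. Let each scattering give Poisson-distributed soft particles and, with probability $p$, additional Poisson-distributed jet fragments with means $v_a$. Only the first two moments are needed. One has $C={\rm diag}(D)+p(1-p)\,vv^{\sf T}$, and inverting this matrix gives
\begin{equation}
c_a\ \propto\ 1-\frac{p(1-p)\sum_bv_b}{1+p(1-p)\sum_bv_b^2/D_b}\;\frac{v_a}{D_a}.
\end{equation}
The weight of a cell falls linearly with the fraction of its yield that comes from jets. Table~\ref{tab} lists the outcome for a low and a high $\pt$ bin, with soft means $(3,0)$, $v=(10,5)$ and $p=0.1$. The resolving power of $W$ is 2.3 times that of the multiplicity at every $n$. Discarding the high-$\pt$ particles is not enough to remove the bias. They must be given a negative weight, which subtracts the low-$\pt$ fragments that accompany them.

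In summary, for superpositions of independent scatterings the best resolution on the number of MPI is $\sqrt{n/I}\,[1-O(1/n)]$, and the weighted multiplicity $W$ attains it to that accuracy. Sphericity, spherocity and flattenicity are worse by a factor at least of order $\sqrt n$. For $n$-independent fragmentation, classes of $W$ approach the true MPI classes, their leading bias on particle ratios cancels, and the weights can be measured. Result i) applies to any generator. The other results assume independence at fixed $n$, so they omit the correlations between scatterings induced by energy conservation and by CR. The constants in ii) and iii) can also be unfavorable for narrow jets, and no simulation has been performed here. The size of the gain over the event shapes at LHC values of $n$ thus remains to be determined, for which Eqs.~(\ref{W}), (\ref{data}) and (\ref{second}) give explicit prescriptions.

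\begin{thebibliography}{99}
\bibitem{Sjostrand} T. Sj\"ostrand and M. van Zijl, Phys. Rev. D {\bf 36}, 2019 (1987).
\bibitem{CR} A. Ortiz Velasquez, P. Christiansen, E. Cuautle Flores, I. A. Maldonado Cervantes, and G. Pai\'c, Phys. Rev. Lett. {\bf 111}, 042001 (2013).
\bibitem{Cuautle} E. Cuautle Flores, R. T. Jimenez Bustamante, I. A. Maldonado Cervantes, A. Ortiz Velasquez, G. Pai\'c, and E. P\'erez Lezama, arXiv:1404.2372.
\bibitem{RT} T. Martin, P. Skands, and S. Farrington, Eur. Phys. J. C {\bf 76}, 299 (2016).
\bibitem{ALICE} ALICE Collaboration, JHEP {\bf 05}, 184 (2024), arXiv:2310.10236.
\bibitem{ML} A. Ortiz {\it et al.}, arXiv:2004.03800; A. Ortiz and E. Zepeda, arXiv:2101.10274.
\bibitem{Flat} A. Ortiz {\it et al.}, Phys. Rev. D {\bf 107}, 076012 (2023); ALICE Collaboration, Phys. Rev. D {\bf 111}, 012010 (2025).
\bibitem{Review} S. Prasad, S. Tripathy, B. Sahoo, and R. Sahoo, arXiv:2506.03782.
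\bibitem{Sas} M. Sas and J. Schoppink, arXiv:2101.12367.
\bibitem{Munoz} J. E. Mu\~noz M\'endez and A. Ortiz, arXiv:2506.06588.
\bibitem{Munoz2} J. E. Mu\~noz M\'endez and A. Ortiz, arXiv:2610.04097.
\bibitem{BLUE} A. C. Aitken, Proc. R. Soc. Edinburgh {\bf 55}, 42 (1935); L. Lyons, D. Gibaut, and P. Clifford, Nucl. Instrum. Methods A {\bf 270}, 110 (1988).
\bibitem{EPD} S. Kagamaster, R. Reed, and M. Lisa, arXiv:2009.01483. A related covariance weighting is used in cosmology by N. Hamaus {\it et al.}, Phys. Rev. D {\bf 82}, 043515 (2010).
\bibitem{DKS} A. Dembo, A. Kagan, and L. A. Shepp, Bernoulli {\bf 7}, 343 (2001).
\bibitem{Johnson} O. Johnson, arXiv:1905.11913.
\bibitem{Hoeffding} W. Hoeffding, Ann. Math. Statist. {\bf 19}, 293 (1948); B. Efron and C. Stein, Ann. Statist. {\bf 9}, 586 (1981).
\bibitem{Bonis} T. Bonis, Probab. Theory Relat. Fields {\bf 178}, 827 (2020), arXiv:1905.13615.
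\bibitem{VanTrees} H. L. Van Trees, {\it Detection, Estimation, and Modulation Theory, Part I} (Wiley, New York, 1968); for finite differences see B. Z. Bobrovsky and M. Zakai, IEEE Trans. Inf. Theory {\bf 22}, 45 (1976).
\end{thebibliography}

\end{document}
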